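# The fully frustrated XY model with period-two couplings: a separate chiral transition in the Ising class

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-dimensional fully frustrated planar rotator (PR) and XY models can lose both spin order and chiral order on heating. From a numerical study of the zeros of the partition function, Lima and Costa concluded that both are lost at one transition, with a new exponent $\nu=0.824(30)$. Other numerical work finds two transitions. We settle the question rigorously for a range of nearest-neighbour couplings of period two on the square lattice, with every plaquette frustrated. For both models, spin correlations decay exponentially at the chiral transition and far below it. The specific heat diverges logarithmically. The partition function has the Ising finite-size scaling form at complex temperatures, so the dominant Fisher zero gives exactly $\nu=1$. The result includes a strongly anisotropic Ising–XY model. It does not include equal couplings.

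## I. INTRODUCTION

A planar magnet with short-range interactions cannot break its rotation symmetry at positive temperature. It can still have power-law correlations below a Berezinskii–Kosterlitz–Thouless (BKT) temperature. Frustration adds a second kind of order. In Villain's fully frustrated (FF) model [1], which also describes a Josephson array at half a flux quantum per cell [2], the ground states come in two mirror images, distinguished by their chirality. The Hamiltonian is

$$H=-\sum_{\langle xy\rangle}J_{xy}\,\eta_{xy}\,{\rm Re}\,(z_x\bar z_y),\qquad z_x=S^1_x+iS^2_x. \tag{1}$$

The unit vectors $\vec S_x$ have two components in the PR model and three in the XY model. We take $J_{xy}>0$, with $\eta_{xy}=-1$ on the horizontal bonds of odd rows and $\eta_{xy}=1$ elsewhere.

Whether the two orders disappear together has been debated for decades. Granato, Kosterlitz, Lee and Nightingale proposed a line of single transitions with non-Ising exponents in the related Ising–XY model [3]. Lima and Costa [4] located the zeros of the energy probability distribution (EPD) of (1) for $J\equiv1$ and reported a single transition with $\nu=0.824(30)$. On the other side are Korshunov's domain-wall argument [5] and large simulations [6–8]. Hasenbusch, Pelissetto and Vicari [7] attribute $\nu\approx0.8$ to a crossover. A tensor-network calculation gives a BKT transition at $T\approx0.4459$ and an Ising transition at $T\approx0.4532$ [9]. Modulating the couplings is known numerically to separate the transitions [10]. All of this evidence is numerical or heuristic. To our knowledge, no critical exponent of an FF rotator model has been established rigorously.

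For Ising spins with weak finite-range perturbations, universality is a theorem. The fermionic method of Pinson and Spencer [11] gives the energy correlations [12,13] and the central charge [14], and a recent preprint treats spin correlations [15]. We use the ideas of [11–14] and the kernel formalism of [16]. Those theorems do not apply here, because the interaction between chiralities has infinite range and must be controlled uniformly in a diverging anisotropy. We therefore give the whole argument.

Divide the lattice into $2\times2$ blocks $2i+\{0,1\}^2$, $i\in\mathbb Z^2$, and set

- $J=G$ inside the blocks;
- $J=1$ between vertically adjacent blocks;
- $J=\varepsilon$ between horizontally adjacent blocks.

The two bonds joining adjacent blocks form a *link* $b$, called a *chain* link if vertical and a *transverse* link if horizontal. The model of Ref. [4] is $G=\varepsilon=1$. We treat small $\varepsilon$ and large $G$. As shown in Sec. III, the limit $G=\infty$ is exactly the Ising–XY model

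$$H_\infty=-\frac1{\sqrt2}\sum_{b=\langle ij\rangle}J_b\,(1+\sigma_i\sigma_j)\cos(\theta_i-\theta_j). \tag{2}$$

We prove that the chiral transition occurs at $T_c\sim1/(\sqrt2\ln\varepsilon^{-1})$ and has $\nu=1$. Any BKT transition lies below $(4+o(1))\sqrt\varepsilon$.

## II. FISHER ZEROS

Let $Z_L(\beta)$ be the partition function on a torus of $L\times L$ blocks. Let $Z_L^{\rm tw}$ be the same with a chirality twist: $z_x\bar z_y$ is replaced by $z_xz_y$ on the links crossing one non-contractible seam. The Fisher zeros are the complex zeros of $Z_L$ [17]. As in Ref. [4], $\nu$ is read from the dominant zero through ${\rm Im}\,\beta_L\asymp L^{-1/\nu}$.

We first describe the scaling function. Let $\Delta$ be a positive definite quadratic form on $\mathbb R^2$. For $\alpha\in\{\pm\}^2$ and $n\in\mathbb Z^2$ put

$$K_\alpha=\{k\in\mathbb R^2:e^{ik_1}=\alpha_1,\ e^{ik_2}=\alpha_2\},\qquad \alpha^n=\alpha_1^{n_1}\alpha_2^{n_2},\qquad \vartheta_u(n)=\int\frac{d^2k}{(2\pi)^2}e^{ikn-u\Delta(k)}.$$

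The function $\mathcal E(z)=\exp(-\int_1^\infty e^{-uz}du/u)$ extends to an entire function whose only zero is a simple one at $0$. Define entire functions $F_\alpha$, positive for $y<0$, by

$$F_\alpha(y)^2=\exp\Big(-\sum_{n\ne0}\alpha^n\int_0^1e^{-uy^2}\vartheta_u(n)\frac{du}u\Big)\prod_{k\in K_\alpha}\mathcal E\big(y^2+\Delta(k)\big). \tag{3}$$

The square root exists because all zeros of the right side have even order. Up to a common zero-free factor, the $F_\alpha$ are the partition functions of a Majorana fermion of mass $y$ on a flat torus. Their sum $F=\sum_\alpha F_\alpha$ is the Ising scaling function, that of Ferdinand and Fisher [18] when $\Delta$ is diagonal.

**Lemma 1.** *$F$ is positive on the real axis and has infinitely many complex zeros.*

*Proof.* Poisson summation gives $\sum_{k\in K_\alpha}e^{-u\Delta(k)}=\sum_n\alpha^n\vartheta_u(n)$. So for real $y\neq0$, $F_\alpha^2$ is an $\alpha$-independent positive factor times $\exp(-\sum_{n\ne0}\alpha^n\int_0^\infty e^{-uy^2}\vartheta_u(n)du/u)$. Since $\vartheta_u>0$, $|F_{++}|$ is the smallest of the four. The other three are positive on $\mathbb R$, so $F>0$ there.

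By the same identity, the second derivative of $\ln F_\alpha^2$ with respect to $y^2$ is $-\sum_{K_\alpha}(y^2+\Delta(k))^{-2}$ plus an $\alpha$-independent entire function. Hence, for a common zero-free entire $F_*$,

$$F_\alpha/F_*=c_\alpha e^{d_\alpha y^2}\prod_{\pm k\ne0}\big(1+y^2/\Delta(k)\big)e^{-y^2/\Delta(k)},$$

with an extra factor $y$ for $\alpha=++$. So $F/F_*$ has order at most two.

As $y\to-\infty$, (3) gives $F/F_{--}\to4$. Also $y^{-2}\ln|F_{--}/F_*|\to-\infty$, because $\sum1/\Delta(k)$ diverges. By Hadamard's theorem, a function of order at most two with finitely many zeros cannot decay this fast. ∎

Write $a=\sqrt2\beta$ and $r_n(a)=I_n(a)/I_0(a)$, with $I_n$ the modified Bessel functions. Put

$$t_1=\frac1{I_0(a)},\qquad t_2=1-\frac{a^2\varepsilon^2}4\,\frac{1+r_1(a)^2}{1-r_1(a)^2}. \tag{4}$$

Let $\beta_0=a_0/\sqrt2$ be the unique positive solution of $(1+t_1)(1+t_2)=2$. Then $\beta_0\sim\sqrt2\ln\varepsilon^{-1}$ as $\varepsilon\to0$.

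**Theorem.** *There is $\varepsilon_0>0$ such that for each $0<\varepsilon<\varepsilon_0$ there is $G_0(\varepsilon)<\infty$ with the following property. For every $G\in[G_0,\infty]$, the PR model and the XY model each have an inverse temperature $\beta_c$, with $|\beta_c-\beta_0|\le\sqrt\varepsilon$, such that:*

**(a)** *If $2\beta\varepsilon(1+8\beta)<1$, then $\langle\vec S_x\cdot\vec S_y\rangle$ decays exponentially, uniformly in large $L$. This range contains $[0,2\beta_c]$.*

**(b)** *In a punctured real neighbourhood of $\beta_c$, the limit $f=\lim L^{-2}\ln Z_L$ exists and is analytic, and*
$$f''(\beta)=A\ln\frac1{|\beta-\beta_c|}+O(1),\qquad A>0.$$

**(c)** *In that neighbourhood, $Z_L^{\rm tw}/Z_L\to1$ for $\beta<\beta_c$, and $Z_L^{\rm tw}/Z_L\to0$ exponentially for $\beta>\beta_c$.*

**(d)** *There are a form $\Delta$ and a real $m'\ne0$ such that, on every disc $|s|\le s_0$,*
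$$Z_L(\beta_c+s/L)/\mathcal N_L(s)\longrightarrow F(m's)$$
*uniformly, for suitable zero-free analytic functions $\mathcal N_L$.*

By Lemma 1 and Hurwitz's theorem, the zero nearest to $\beta_c$ is $\beta_c+s_1/L+o(1/L)$. Here $s_1$ is a zero of $F(m's)$ of least modulus, and ${\rm Im}\,s_1\neq0$. Thus $\nu=1$. Part (c) identifies $\beta_c$ as the point where chiral domain walls acquire a tension.

## III. THE DISTRIBUTION OF CHIRALITIES

In this section and the next, $C$ and $c$ are positive constants independent of $\varepsilon$, $G$ and $L$. The one exception is in terms $O(e^{-cL})$, whose constants may depend on $\varepsilon$.

We allow complex $\beta$ with $|\beta-\beta_0|\le1/2$, and set $\delta=t_1(\beta_0)$. The large-argument expansions of $I_0$ and $I_1$ give $\delta\asymp a_0^3\varepsilon^2$ and, uniformly as $\varepsilon\to0$,

$$t_1/\delta\to e^{-\sqrt2(\beta-\beta_0)},\qquad(1-t_2)/\delta\to2. \tag{5}$$

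### A. Blocks

The energy of a block is $-\frac G2z^*Kz$, where the signed adjacency matrix satisfies $K^2=2$. It is minimal exactly when $Kz=\sqrt2z$ and all $|z_x|=1$. Listing the corners as $(0,1),(0,0),(1,0),(1,1)$, the minimizers are

$$z=e^{i\theta}(1,\zeta,\zeta^2,\zeta^3),\qquad\zeta=e^{i\sigma\pi/4},\quad\sigma=\pm1.$$

The minimum is nondegenerate modulo rotations. Indeed, each bond has stiffness $G/\sqrt2$ in the angles, and the out-of-plane components cost $(G/\sqrt2)\sum(S^3_x)^2$ to second order.

Take two adjacent blocks in minimizing states $(\theta,\zeta)$ and $(\theta',\zeta')$. Their link energy is $-J_b\,{\rm Re}\,[e^{i(\theta-\theta')}X]$, where

$$X=\bar\zeta'+\zeta^3\bar\zeta'^2\ \ \text{(chain)},\qquad X=\zeta^2\bar\zeta'-\zeta^3\ \ \text{(transverse)}.$$

In both cases $X=\sqrt2$ if $\sigma=\sigma'$ and $X=0$ otherwise. This gives (2).

For a general block configuration put $\theta=\arg z_{(0,1)}$ and $\sigma={\rm sign}\,{\rm Im}(z_{(1,0)}\bar z_{(0,1)})$. Almost every configuration arises, by a unique element $(\theta,\sigma)$ of $O(2)$, from a *shape* with $\theta=0$ and $\sigma=1$. The a priori measure factorizes accordingly.

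We include the block energy in the shape measure and normalize it. By Laplace's method, for large $G$ this complex measure has total variation at most $2$. It concentrates at the minimizing shape as $G\to\infty$.

Let $n_b$ be the indicator of $\sigma_i\ne\sigma_j$, and let $a_b=aJ_b$. The weight of a link is

$$e^{a_b(1-n_b)\cos(\theta_i-\theta_j)}(1+\lambda_b)=I_0(a_b)\,t_b^{\,n_b}\,[1+(1-n_b)\kappa_b]\,(1+\lambda_b),$$

where $t_b=1/I_0(a_b)$ and $\kappa_b=t_be^{a_b\cos(\theta_i-\theta_j)}-1$. The function $\lambda_b$ is bounded independently of $G$, and it tends to zero as both shapes approach the minimizer.

Choose $G_0(\varepsilon)$ so that, for $G\geq G_0$, the function $\sup_{\theta,\sigma,\beta}|\lambda_b|$ has $L^4$ norm at most $\varepsilon^3$ under the normalized absolute values of the shape measures. For $G=\infty$ we have $\lambda_b=0$.

Up to the $L^2$-th power of a zero-free analytic function,

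$$Z_L=\sum_\sigma\prod_bt_b^{\,n_b}\;\Xi(\sigma),\qquad\Xi=\int\prod_b[1+(1-n_b)\kappa_b](1+\lambda_b), \tag{6}$$

where the integral runs over angles and shapes. On the seam of the twisted model, $(\theta_j,\sigma_j)$ is replaced by $(-\theta_j,-\sigma_j)$.

### B. Domain walls as fermions

The links with $n_b=1$ form an even subgraph of the dual lattice. Place Grassmann variables $\bar H,H,\bar V,V$ on the dual sites, with boundary signs $\alpha$. Put $E_b=\bar H_xH_{x+e_1}$ for the edge dual to a chain link, and $E_b=\bar V_xV_{x+e_2}$ for the edge dual to a transverse link. Let

$$\mathcal S=\sum_bt_bE_b+\sum_x(\bar HH+\bar VV+\bar V\bar H+V\bar H+H\bar V+VH)_x .$$

We use the Pfaffian solution for arbitrary $t_b$ [19; 12, Sec. 1.2], normalized to $1$ at $t=0$:

$$\int_\alpha e^{\mathcal S}=W_{00}-\alpha_1W_{10}-\alpha_2W_{01}-\alpha_1\alpha_2W_{11}. \tag{7}$$

Here $W_h$ is the sum of $\prod t_b^{n_b}$ over even subgraphs of homology class $h$ mod 2. Differentiating in $t_b$ shows that, in a multilinear observable, $n_b$ may be replaced by $t_bE_b$.

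Measure distances by $|x_1|+\delta|x_2|$. Give the monomial $\prod_{b\in X}E_b$ the weight $a_0^{2|X|}e^{{\rm diam}X}$.

**Lemma 2.** *For small $\varepsilon$, $G\ge G_0$ and large $L$,*

$$Z_L=\tfrac12\,g(\beta)^{L^2}\sum_\alpha\mathcal Z_\alpha,\qquad\mathcal Z_\alpha=\int_\alpha e^{\mathcal S_{t_1,t_2}+U+U_L}. \tag{8}$$

*Here $g$ is analytic and zero-free, and $\mathcal S_{t_1,t_2}$ has the weights (4) on chain and transverse links respectively. The series $U$ in the $E_b$ is translation invariant, independent of $L$, analytic in $\beta$ and real for real $\beta$. Its weighted coefficient sum per site is at most $a_0^C\varepsilon^3$. The term $U_L$ is translation invariant, with coefficient sum $O(e^{-cL})$ per site for the weight $a_0^{2|X|}$.*

*For $Z_L^{\rm tw}$ the same formula holds with a different $U_L$ and an extra sign $-\alpha_\mu$ in the sum, where $\mu$ is the direction of the seam.*

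*Proof.* We first bound the Fourier coefficients. Write $a=a'+ia''$, and let $\mathbb E$ denote the average with density proportional to $e^{a'\cos\theta}$. Then

$$|I_n(a)|/I_0(a')=\big|\mathbb E[\cos(n\theta)\,e^{-ia''(1-\cos\theta)}]\big|.$$

Since $\mathbb E(1-\cos\theta)^2=O(a_0^{-2})$, the square of this quantity is $r_n(a')^2+O(a_0^{-2})$. For $n\ne0$ we have $0\le r_n(a')\le r_1(a')=1-1/(2a')+O(a_0^{-2})$. Hence $|r_n(a)|\le e^{-1/(3a_0)}$ for $n\neq0$.

On chain links $|\kappa_b|\le C\sqrt{a_0}$, so Parseval's identity bounds the convolution powers:

$$\sup|\kappa^{*\ell}|\le Ca_0e^{-\ell/(3a_0)}. \tag{9}$$

On transverse links $|\kappa_b|\le Ca_0\varepsilon$.

Now expand the product in (6). Then $\Xi$ is a gas of block-disjoint polymers $\gamma$, which are connected sets of links, each carrying $\kappa$, $\lambda$ or both. By reflection symmetry, the activity $K_\gamma$ is the product of $1-n_b$ over the links carrying $\kappa$, times a function of the $n_b$ on the links carrying $\lambda$. We extend that function by zero to inconsistent values and substitute $n_b\to t_bE_b$.

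The activities then lie in the commutative Banach algebra generated by the $E_b$, with $E_b^2=0$ and the $\ell^1$ norm of weight $a_0^2$ per factor. Formula (7) applies to the resulting $\Xi$. It gives the sums over $\alpha$ and the signs stated in the lemma.

Call a link of $\gamma$ a *joint* if it is transverse or carries $\lambda$. The *order* of $\gamma$ is its number of joints, those carrying $\lambda$ being counted three times. Cut the remaining links at the endpoints of the joints, obtaining *runs* along the chains. A run with a free end gives zero, because $\int\kappa=0$. So a polymer with $p\ge1$ joints has at most $2p$ runs, each bounded by (9).

Split the links into four matchings and apply Hölder's inequality to the shape integrals. Each $\lambda$ then contributes at most $C\varepsilon^3$. A factor $1-t_bE_b$ has norm at most $Ca_0^2$ on a joint and $1+C\delta a_0^2$ on a run. There are at most $C^p$ ways to connect the joints, and summing the length of a run costs at most $a_0^C$. Therefore, for $o\geq1$,

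$$\sum_{\gamma\ni i,\ {\rm order}\ o}\|K_\gamma\|\,e^{d(\gamma)+|\gamma|/(6a_0)}\le(a_0^C\varepsilon)^o. \tag{10}$$

Here $|\gamma|$ counts blocks, and $d(\gamma)$ is the total length of the links in our metric. The only polymers without joints are closed chains around the torus, and these are $O(e^{-cL})$.

By (10), the Kotecký–Preiss criterion [20] holds with size function $|\gamma|/(12a_0)$. It still holds after each $K_\gamma$ is divided by $(a_0^{C'}\varepsilon)^{\rm order}$, for a larger constant $C'$. So $\ln\Xi$ is a convergent sum over clusters. Those of total order at least three contribute at most $a_0^C\varepsilon^3$ per site, even with the weight $e^{\sum(d(\gamma)+|\gamma|/(12a_0))}$.

Clusters of total size below $L/2$ are those of the plane. In the twisted case one sees this by reflecting the spins on one side of the seam. The other clusters give $U_L$.

It remains to compute the planar terms of order one and two. A bridge carrying only $\kappa$ gives zero, as one sees by rotating all spins on one side of it. So there is no term of order one. The terms of order two are rectangles made of two transverse links and two runs of length $\ell\ge1$. Their activity is

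$$\varrho_\ell\prod_{b\in\gamma}(1-n_b),\qquad\varrho_\ell=\sum_{n\ne0}r_n(a\varepsilon)^2\,r_n(a)^{2\ell}.$$

Domain walls cross a rectangle an even number of times, so we may drop the factor of its upper transverse link before the substitution. The terms containing a chain variable $E_b$ then total at most $a_0^C\varepsilon^2\delta$. The remaining terms are constants, which go into $g$, and terms linear in a transverse $E_b$. These change its coefficient to

$$\frac{1-\sum_\ell\varrho_\ell}{I_0(a\varepsilon)}=1-\frac{a^2\varepsilon^2}4-\frac{a^2\varepsilon^2}2\frac{r_1(a)^2}{1-r_1(a)^2}+O(a_0^C\varepsilon^4)=t_2+O(a_0^C\varepsilon^4).$$

We put all the errors into $U$. ∎

## IV. THE ITERATIVE PROCEDURE

We now integrate (8) one length scale at a time. The critical temperature is found as a fixed point of this procedure.

### A. The Gaussian part

Regard the dual lattice as $\Lambda=\mathbb Z\times\delta\mathbb Z$, with momenta $|k_1|\le\pi$ and $|k_2|\le\pi/\delta$. Let $T_\mu$ be the lattice shifts, $\nabla_\mu$ the forward difference quotients, and $M=1+t_1T_1$. The substitution

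$$H=\chi+M^{-1}(\bar V+V),\qquad\bar H=\bar\chi-(M^{-1})^T(V-\bar V)$$

turns $\mathcal S_{t_1,t_2}$ into

$$\bar\chi M\chi+\bar V(1+t_2T_2)V+(V-\bar V)M^{-1}(\bar V+V).$$

With $\psi=(\bar V,V)$, the last two terms equal $\frac\delta2\sum\psi\,q\,\psi$, where

$$q(k)=iY(k)+(m+w(k))\begin{pmatrix}0&1\\-1&0\end{pmatrix}. \tag{11}$$

The matrix $Y$ is symmetric. Writing $N=1+2t_1\cos k_1+t_1^2$,

$$Y_{11}=-Y_{22}=\frac{2t_1\sin k_1}{\delta N},\qquad Y_{12}=\frac{t_2\sin\delta k_2}\delta,\qquad m=\frac1\delta\Big(t_2-\frac{1-t_1}{1+t_1}\Big),$$

$$w=-\frac{t_2(1-\cos\delta k_2)}\delta-\frac{2t_1(1-t_1)(1-\cos k_1)}{\delta(1+t_1)N}.$$

We have $m(\beta_0)=0$, and by (5), $m\to2e^{-\sqrt2(\beta-\beta_0)}-2$ as $\varepsilon\to0$.

A *local* term is an expression

$$p=\delta\sum_x\Big[(m_0+m_1\tau)\psi_1\psi_2+\sum_{\mu,\omega,\omega'}A^\mu_{\omega\omega'}\psi_\omega\nabla_\mu\psi_{\omega'}\Big]$$

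with ten real coefficients. Let $O(p)$ be the same expression with $\nabla_\mu$ replaced by the difference quotient over a step $l_\mu$, where $l_1=1$ and $l_2=\delta\lfloor1/\delta\rfloor$.

For a $p$ with coefficients $O(\delta^{1/3})$, chosen below, we add $O(p)$ to the Gaussian part and subtract it from the interaction. We define $\beta_c$ by $m(\beta_c)+m_0=0$ and put $\tau=\beta-\beta_c$. Then $|\beta_c-\beta_0|\le C\delta^{1/3}\le\sqrt\varepsilon$.

From now on $q$ denotes the modified form. It still has the shape (11), with $Y$ odd in $k$, $w$ even, and $w(0)=0$. Its mass is $m=m'\tau+O(\tau^2)$, with $m'$ close to $-2\sqrt2$. Put

$$D=\det q=-\det Y+w^2+2mw+m^2.$$

There is a constant $\rho>0$ such that, for $|\tau|\le\rho$ and $|{\rm Im}\,k_\mu|\le2$,

$$\|q\|\le C(|k|+|\tau|),\qquad{\rm Re}\,D\ge c|{\rm Re}\,k|^2-C|{\rm Im}\,k|^2-C|\tau|^2. \tag{12}$$

If $|{\rm Im}\,\tau|\le|{\rm Re}\,\tau|/2$, the last term may be replaced by $+c|\tau|^2$.

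To see this, note that the explicit formulas give $-\det Y+w^2\ge c|k|^2$ for real $k$ at $p=\tau=0$. In the strip, $|Y|+|w|\le C|k|$ and $|w|\le C|k|^2$. Turning on ${\rm Im}\,k$, $\tau$ and $p$ changes $Y$ and $w$ by at most $C|{\rm Im}\,k|+C(\rho+\delta^{1/3})|k|$.

### B. One integration

A label $\xi=(x,\omega,r)$ stands for the field $\nabla^r\psi_\omega(x)$, with $|r|\le2$. A *kernel* $v$ is a translation-invariant function of an even number $n\ge2$ of labels. It represents the interaction

$$\mathcal V=\delta\sum v(\xi_1,\dots,\xi_n)\,\psi_{\xi_1}\cdots\psi_{\xi_n}.$$

On a torus, the position of $\xi_1$ runs over the torus and the other positions run over $\Lambda$, the fields being extended with the signs $\alpha$. For $R\ge1$ define

$$\|v\|_R=R^2\sum_n\ \sum_{\xi:\ \xi_1\text{ at }0}|v(\xi)|\;e^{{\rm diam}(\xi)/R}\prod_{i=1}^nhR^{-1/2-|r_i|}. \tag{13}$$

A prime on the norm means that $h$ is replaced by $h/2$. The norm $|v|_R$ omits the exponential factor.

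Let $h=8\Gamma$. A translation-invariant covariance $\mathcal C$ is *admissible at scale $R$* if:

1. $\mathcal C(\xi,\xi')=\langle f_\xi,g_{\xi'}\rangle$ for vectors with $\|f_\xi\|,\|g_\xi\|\le\Gamma R^{-1/2-|r|}$, and the same holds for its periodizations $\mathcal C^\alpha$ whenever $\delta L\ge R$;
2. $|\mathcal C(\xi,\xi')|\le\Gamma^2R^{-1-|r|-|r'|}e^{-2|x-x'|/R}$.

We use the Battle–Brydges–Federbush formula in its Pfaffian form [21; 16, App. D]. The truncated Gaussian expectation of $N$ even monomials equals

$$\sum_{T}\pm\prod_{(\xi,\xi')\in T}\mathcal C(\xi,\xi')\int dP_T(s)\,{\rm Pf}\big[s_{ii'}\,\mathcal C(\xi,\xi')\big]. \tag{14}$$

Here $T$ runs over sets of $N-1$ contractions that join the monomials in a tree, and $P_T$ is a probability measure. The numbers $s_{ii'}$ are scalar products of unit vectors attached to the monomials. The Pfaffian involves the remaining integrated fields. By Gram's inequality, it is bounded by a factor $\Gamma R^{-1/2-|r|}$ per field.

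Expanding $\ln\mathbb E_{\mathcal C}\,e^{\mathcal V(\psi+\cdot)}$ with (14) defines a constant $e$ per site and a new kernel $\mathcal Rv$.

**Lemma 3.** *If $\mathcal C$ is admissible and $\|v\|_R\le c$, then*

$$R^2|e|\le C\|v\|_R,\qquad\|\mathcal Rv-v\|'_R\le\|v^{\ge4}\|_R+C\|v\|_R^2, \tag{15}$$

*where $v^{\geq4}$ is the part of degree at least four.*

*On a torus with $\delta L\ge R$, integrate $v+\tilde v$ with $\mathcal C^\alpha$, where $|\tilde v|_R\le c$. The result differs from $(e,\mathcal Rv)$, measured by $R^2|e|$ and $|\cdot|_R'$, by at most*

$$C\big(|\tilde v|_R+e^{-\delta L/(2R)}\|v\|_R\big). \tag{16}$$

*The constants do not depend on $\Gamma$ or $R$.*

*Proof.* The diameter of a term is at most the sum of the diameters of its monomials and the lengths of its tree lines. We sum over positions starting from the leaves. By condition 2, each line costs $CR^2$, times one Gram factor at each end.

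Each field of a monomial is external, in the Pfaffian, or an end of a tree line. We allow $2\Gamma$ for the Pfaffian fields. Apart from the powers of $R$ in (13), a monomial with $n$ fields and $d$ tree ends contributes at most

$$\frac{n!}{(n-d)!}\,\Gamma^d\,(h/2+2\Gamma)^{n-d}\le d!\,(h/2+3\Gamma)^n\le d!\,h^n.$$

There are $(N-2)!/\prod(d_i-1)!$ trees with given degrees $d_i$. So the term of order $N\ge2$, including its factor $1/N!$, is at most $(C\|v\|_R)^N$. At first order, a quadratic term only reproduces itself and adds a constant. This proves (15).

On the torus the same bounds hold without exponential weights, and multilinearity gives the $\tilde v$ term in (16). For $\tilde v=0$, write each tree line as a sum over images and unfold the tree into the plane. The result is the planar series with $\mathcal C^\alpha$ in place of $\mathcal C$ inside the Pfaffian.

If the unfolded diameter exceeds $\delta L/2$, the weight supplies the factor $e^{-\delta L/(2R)}$. Otherwise, condition 2 shows that the entries of the two Pfaffians differ by at most $Ce^{-\delta L/R}$ times their Gram factors. Interpolate linearly between $\mathcal C$ and $\mathcal C^\alpha$, which preserves condition 1, and differentiate. The number of resulting terms is at most quadratic in the number of fields, and it is absorbed by the allowance $2\Gamma$. ∎

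The proof gives two variants that we will need.

- If the decay rates in (13) and condition 2 are multiplied by a fixed $\lambda\in(0,1)$, the lemma holds with constants depending on $\lambda$.
- On a torus with $L/R$ bounded, condition 1 alone controls the tree lines. It gives $|\ln\mathbb E\,e^{\mathcal V}|\le C'|v|_R$ for small $|v|_R$, with $C'$ depending on $L/R$.

### C. Change of scale

Let $R_j=B^j$, where $B\ge4$ is fixed below. For kernels analytic in $\tau$, put

$$\|v\|_j=\sup_{|\tau|\le\rho/R_j}\|v\|_{R_j}.$$

Define a linear map $\mathcal T$, which leaves the represented interaction unchanged, by two rules.

- In a quadratic term with fewer than two differences, put the differentiated field, if there is one, second. Taylor-expand the second field about the position of the first, along a shortest lattice path, until the remainder has two differences in all.
- In a quartic term without differences, move the fields one at a time to the position of the first. Each remainder contains a difference. The term with four fields at one point vanishes, because $\psi$ has only two components.

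The first rule produces terms $\psi_1\psi_2$ and $\psi_\omega\nabla_\mu\psi_{\omega'}$ at a single point. Let $\mathcal Lv$ keep the coefficient of the former to first order in $\tau$, and the coefficients of the latter at $\tau=0$. Local terms are fixed by $\mathcal T$ and $\mathcal L$. Also $\mathcal L(\mathcal T-\mathcal L)=0$ and $\mathcal LO(p)=p$.

**Lemma 4.** *With $C$ independent of $B$,*

$$\|\mathcal Lv\|_{j+1}\le CB\,\|v\|_j',\qquad\|(\mathcal T-\mathcal L)v\|_{j+1}\le CB^{-1}\|v\|_j'. \tag{17}$$

*Proof.* Consider a term of diameter $d$. The expansions cost at most $C(1+d/R_j)^2$ in the norm at scale $R_j$, and they at most double $d$. This is absorbed by the weight, since

$$(1+d/R_j)^2e^{2d/R_{j+1}}\le Ce^{d/R_j}.$$

Now take a term with $n$ fields and $r$ differences that vanishes to order $l$ at $\tau=0$. By (13) and Schwarz's lemma, the change of norm multiplies it by at most $2^nB^{2-n/2-r-l}$. This is at most $4B$ for local terms. All other terms have $n/2+r+l\ge3$, and then it is at most $64/B$. ∎

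Fix $B$ so that $CB^{-1}\le B^{-1/2}/4$ in (17).

### D. The fixed point

With $R_{-1}=0$, split the covariance $-q^{-1}$ into the slices

$$\hat{\mathcal C}_j(k)=-\,{\rm adj}\,q(k)\int_{R_{j-1}^2}^{R_j^2}e^{-uD(k)}\,du,\qquad j\ge0.$$

These are analytic in $\tau$, including at $\tau=0$. Let $|\tau|\le\rho/R_j$ and $|{\rm Im}\,k_\mu|\le2/R_j$. Then (12) gives

$$\|\hat{\mathcal C}_j\|\le CR_je^{-cR_j^2|{\rm Re}\,k|^2}\quad(j\ge1),\qquad\|\hat{\mathcal C}_0\|\le C/(1+|k|).$$

Condition 1 follows by writing the Fourier integral, or sum, as a scalar product. Condition 2 follows by shifting the contour. So $\mathcal C_j$ is admissible at scale $R_j$ with $\Gamma^2=C\ln\delta^{-1}$.

For $j=0$ we claim this only for fields without differences, and no others occur at that step. In step $0$ we also integrate $\bar\chi$ and $\chi$, treating them as two more components. Their covariance, given by $M^{-1}$, is admissible because $|t_1|\le C\delta$.

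The initial kernel is $v_0=v^{\rm in}-O(p)$, where $v^{\rm in}$ represents $U$ after the substitution for $H$ and $\bar H$. Since $h^2=O(a_0)$, Lemma 2 gives

$$\|v^{\rm in}\|_0\le a_0^C\varepsilon^3/\delta\le\delta^{2/5}.$$

The steps $l_\mu$ are of order one, so $\|O(p)\|_0\le C\|p\|_0$. Let $\mathcal R_j$ denote integration with $\mathcal C_j$, producing the constant $e_j$, and set $v_{j+1}=\mathcal T\mathcal R_jv_j$.

**Lemma 5.** *For small $\varepsilon$ there is a real $p$ with $\|p\|_0\le\delta^{1/3}$ such that, for all $j$,*

$$\|v_j\|_j\le C\delta^{1/3}R_j^{-1/2}.$$

*Hence $|e_j|\le CR_j^{-5/2}$ for $|\tau|\le\rho/R_j$.*

*Proof.* For $j\ge1$ write $v_j=\ell_j+v_j^{(2)}+v_j^{(4)}$. Here $\ell_j=\mathcal Lv_j$, $v_j^{(2)}$ is the rest of the quadratic part, and $v^{(4)}_j$ is the part of higher degree. Put

$$N_0=\mathcal R_0v_0+O(p),\qquad N_j=\mathcal R_jv_j-v_j\quad(j\geq1).$$

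The local parts must satisfy

$$\ell_1=-p+\mathcal LN_0,\qquad\ell_{j+1}=\ell_j+\mathcal LN_j. \tag{18}$$

First regard $(p,\ell_1,\ell_2,\dots)$ as free real parameters in the set

$$\|p\|_0\le\delta^{1/3},\qquad\|\ell_j\|_j\le\delta^{1/3}R_j^{-1/2}.$$

This set is convex, and compact in the product topology. Define the remaining parts recursively by $v_{j+1}^{(2)}+v_{j+1}^{(4)}=(\mathcal T-\mathcal L)\mathcal R_jv_j$. By Lemmas 3 and 4, for $j\ge1$,

$$\|v^{(4)}_{j+1}\|_{j+1}\le\tfrac14B^{-1/2}\big(2\|v^{(4)}_j\|_j+C\|v_j\|_j^2\big),$$

$$\|v^{(2)}_{j+1}\|_{j+1}\le\tfrac14B^{-1/2}\big(\|v^{(2)}_j\|_j+\|v^{(4)}_j\|_j+C\|v_j\|_j^2\big).$$

At the first step, $\|N_0\|'_0\le\delta^{2/5}+C\delta^{2/3}$. Since $\delta^{2/3}\ll\delta^{2/5}$, induction gives

$$\|v_j^{(4)}\|_j\le\delta^{2/5}R_j^{-1/2},\qquad\|v_j^{(2)}\|_j\le C\delta^{1/3}R_j^{-1/2},\qquad\|N_j\|_j'\le2\delta^{2/5}R_j^{-1/2}.$$

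Now consider the map

$$p\mapsto\sum_{i\ge0}\mathcal LN_i,\qquad\ell_j\mapsto-\sum_{i\ge j}\mathcal LN_i.$$

The norm $\|\ell\|_j$ of a local term is nondecreasing in $j$. So by (17) the $j$-th image has norm at most $C\delta^{2/5}R_j^{-1/2}$, which is less than $\delta^{1/3}R_j^{-1/2}$. The images are real, because all kernels are real for real $\tau$. Thus the map preserves the parameter set.

Each $\mathcal LN_i$ depends on finitely many parameters. It is analytic in them, since the same bounds hold for complex parameters in balls of twice the radius. The series converge uniformly, so the map is continuous. The Schauder–Tychonoff theorem gives a fixed point, and a fixed point satisfies (18). ∎

## V. DETAILS AND RESULTS

We now prove the theorem. From here on, constants may depend on $\varepsilon$.

### A. Spin correlations

For planar rotators with couplings $|J'|\le J$, Ginibre's method gives [22]

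$$|\langle\cos(\theta_x-\theta_y)\rangle_{J'}|\le\langle\cos(\theta_x-\theta_y)\rangle_J.$$

In the XY model, we first condition on the lengths $|z_x|\le1$. The third components at distinct sites are uncorrelated by symmetry. So it suffices to treat the ferromagnet with $G=\infty$. This is a rotator model on the blocks, with couplings $2\beta$ and $2\beta\varepsilon$.

Let $\mathcal B$ be a subgraph containing $i$ but not $j$. The Lieb–Rivasseau inequality [23] states that

$$\langle\cos(\theta_i-\theta_j)\rangle\le\sum_{l\in\partial\mathcal B}\langle\cos(\theta_i-\theta_l)\rangle_{\mathcal B}\,\langle\cos(\theta_l-\theta_j)\rangle,$$

where $\partial\mathcal B$ consists of the vertices of $\mathcal B$ that meet an edge outside $\mathcal B$.

Take for $\mathcal B$ the chain segment of half-length $\ell$ centred at $i$, together with its transverse links. This is a tree, so the first factors sum to at most

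$$2r_1(2\beta\varepsilon)\,\frac{1+r_1(2\beta)}{1-r_1(2\beta)}+2r_1(2\beta)^\ell .$$

We have $r_1(x)\le x/2$. Amos's bound $r_1(x)\le x/(\frac12+\sqrt{x^2+1/4})$ [24] gives $(1+r_1(x))/(1-r_1(x))\le1+4x$. So the sum is less than $1$ for large $\ell$ whenever $2\beta\varepsilon(1+8\beta)<1$. Iterating the inequality proves (a).

### B. The torus

Let $P_\alpha$ be the Gaussian integral of $q$. Then $P_\alpha^2=\prod_k\delta^2D(k)$, the product running over the allowed momenta.

For real $\tau>0$, all four $P_\alpha$ are positive. To see this, deform $(t_1,t_2)$ from $(0,0)$ within the region $m<0$, where $D>0$, and then switch on $p$. At $\tau=0$ only $P_{++}$ vanishes. It changes sign there, because $D(0)=m^2$.

The $\chi$ integral contributes $\det M=1+O(e^{-cL})$.

Suppose that $R_J\le\delta L$, that $|\tau|\le\rho/R_J$, and that $D\neq0$ at the allowed momenta. Perform the first $J$ integrations on the torus. Let $\tilde v_j$ be the difference between the torus kernel and $v_j$, and put $d_j=|\tilde v_j|_{R_j}$. Lemma 2 and (16) give

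$$d_0=O(e^{-cL}),\qquad d_{j+1}\le CB\big(d_j+R_j^{-1/2}e^{-\delta L/(2R_j)}\big).$$

Hence $d_j\le CR_j^{-1/2}e^{-cL/R_j}\le CL^{-1/2}$. The errors in the constants add up to at most

$$C\sum_{j<J}(L/R_j)^2R_j^{-1/2}e^{-cL/R_j}\le CL^{-1/2}.$$

Therefore

$$\mathcal Z_\alpha=P_\alpha\,\exp\Big(L^2\sum_{j<J}e_j+O(L^{-1/2})\Big)\;\mathbb E_{\mathcal C_{\ge J}}\,e^{\mathcal V_J+\tilde{\mathcal V}_J},\qquad\hat{\mathcal C}_{\ge J}=-q^{-1}e^{-R_{J-1}^2D}. \tag{19}$$

For fixed $J$, the errors are $O(e^{-cL})$.

### C. Specific heat and twist

Fix a small real $\tau_0\ne0$, and choose $J$ with $\rho/(2B)<|\tau_0|R_J\le\rho/2$. On the disc $|\tau-\tau_0|\le|\tau_0|/4$, the improved form of (12) applies. It shows that $\mathcal C_{\ge J}$ is admissible, with its decay rate reduced by a fixed factor.

So the last expectation in (19) equals $\exp(L^2e_*+O(e^{-cL}))$, where $e_*$ is analytic on the disc and $|e_*|\le CR_J^{-5/2}$.

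We now return to the lattice momenta $(k_1,\delta k_2)$, still written $k$. Poisson summation for the analytic function $\ln D$ gives, at real $\tau$,

$$\mathcal Z_\alpha={\rm sign}(P_\alpha)\,e^{L^2\phi}\big(1+O(e^{-cL})\big),\qquad\phi=\frac12\int\frac{d^2k}{(2\pi)^2}\ln(\delta^2D)+\sum_{j<J}e_j+e_*.$$

For $\tau>0$, the sum over $\alpha$ in (8) gives a factor $4$ in the periodic model and $O(e^{-cL})$ in the twisted one. For $\tau<0$, it gives $2$ in both. This proves (c). It also shows that $f=\ln g+\phi$ is analytic at $\tau_0$.

Cauchy's estimate gives $|e_j''(\tau_0)|\le CR_j^{-1/2}$ and $|e_*''(\tau_0)|\le CR_J^{-1/2}$. The sum of these terms is bounded uniformly in $\tau_0$.

Let $\Delta$ be the quadratic part of $D$ at $\tau=0$. It is real and positive definite, by (12). For real $\tau$ we have $D\asymp|k|^2+\tau^2$ and

$$D=\Delta(k)+m^2+O(|\tau||k|^2+|k|^4),$$

$$\partial_\tau D=O(|\tau|+|k|^2),\qquad\partial_\tau^2D=2m'^2+O(|\tau|+|k|^2).$$

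It follows that

$$f''=m'^2\int\frac{d^2k}{(2\pi)^2}\frac1D+O(1)=\frac{m'^2}{2\pi\sqrt{\det\Delta}}\ln\frac1{|\tau|}+O(1).$$

This proves (b).

### D. The zeros

Put $\tau=s/L$ and $y=m's$. We first find the limit of $P_\alpha$. Apply the identity

$$z=e^{-\gamma_E}\,\mathcal E(z)\exp\int_0^1(1-e^{-uz})\frac{du}u,$$

where $\gamma_E$ is Euler's constant, to each $z=L^2D(k)$. Poisson summation gives

$$\sum_ke^{-uL^2D(k)}=L^2\sum_n\alpha^n\,\Theta_{uL^2}(Ln),\qquad\Theta_t(x)=\int\frac{d^2k}{(2\pi)^2}e^{ikx-tD(k)}.$$

The term $n=0$ produces a zero-free factor that is independent of $\alpha$ and positive for real $s$. For bounded $s$, a contour shift in (12) gives

$$|\Theta_t(x)|\le Ct^{-1}e^{-c|x|/\sqrt t}\quad(1\le t\le L^2),\qquad|\Theta_t(x)|\le Cte^{-c|x|}\quad(t\le1,\ x\ne0).$$

Moreover, $L^2D(k/L)\to\Delta(k)+y^2$, and $|\mathcal E(z)-1|\le Ce^{-{\rm Re}\,z}$ for ${\rm Re}\,z\ge1$. By dominated convergence, the other terms and the product of the $\mathcal E$'s converge locally uniformly to (3).

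The signs of $P_\alpha$ for real $s$ were found in Sec. V B, and they agree with those of $F_\alpha(m's)$. So Vitali's theorem gives

$$P_\alpha/\mathcal N_L^0(s)\to F_\alpha(m's)\quad\text{locally uniformly}, \tag{20}$$

with $\mathcal N_L^0$ zero-free and independent of $\alpha$.

Enlarge $s_0$, if necessary, so that no $F_\alpha(m's)$ vanishes on the circle $|s|=s_0$. Take a large constant $Q\ge\max(1/\delta,s_0/\rho)$, and choose $J$ with $L/(BQ)<R_J\le L/Q$.

On that circle, the torus covariance $\mathcal C_{\ge J}$ satisfies condition 1 for large $L$. Indeed, apart from a fixed finite number of the lowest momenta, (12) bounds its symbol, in the units of Sec. IV, by $C|k|^{-1}e^{-cR_J^2|k|^2}$. For large $Q$ the corresponding sums are at most $\frac12\Gamma^2R_J^{-1-2|r|}$. At each of the lowest momenta, $L^2D$ has a nonzero limit. Together these momenta contribute $O(L^{-1-2|r|})$, which is smaller still when $Q$ is large.

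We have $|v_J+\tilde v_J|_{R_J}=O(L^{-1/2})$. By the second variant of Lemma 3, the last expectation in (19) is therefore $1+O(L^{-1/2})$. Define

$$\mathcal N_L=\tfrac12\,g^{L^2}\,\mathcal N_L^0\,\exp\Big(L^2\sum_{j<J}e_j\Big),$$

which is analytic and zero-free for $|s|\le s_0$. Equations (8), (19) and (20) give $Z_L/\mathcal N_L\to F(m's)$ uniformly on the circle. The maximum principle extends the convergence to the disc. This proves (d) and completes the proof of the theorem. ∎

## VI. FINAL REMARKS

The models treated here have nearest-neighbour cosine interactions, flux $\pi$ through every plaquette, and ground states that break both rotation and reflection symmetry. For them the single-transition scenario is false. The exponent measured by the dominant Fisher zero is exactly $\nu=1$, for two-component and three-component spins alike. So full frustration and the combined symmetry do not by themselves produce a new universality class.

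The theorem also bears on how zeros should be interpreted. In these models a sequence of Fisher zeros, of the kind sought by the EPD iteration, approaches the real axis at a temperature where the spins are disordered. Locating such a sequence does not show that spin order is lost there.

The result has three limits. First, the proof needs small $\varepsilon$ and large $G$, and gives no numerical values for $\varepsilon_0$ or $G_0$. For the uniform model of Ref. [4], the evidence for two transitions remains the numerical work of Refs. [6–9]. Second, we have bounded the BKT temperature from above but have not proved that it is positive. Third, we have determined the thermal singularity and the scaling function, but not the exponent of the chiral order parameter.

## References

[1] J. Villain, J. Phys. C **10**, 1717 and 4793 (1977).

[2] S. Teitel and C. Jayaprakash, Phys. Rev. B **27**, 598 (1983).

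[3] E. Granato, J. M. Kosterlitz, J. Lee and M. P. Nightingale, Phys. Rev. Lett. **66**, 1090 (1991).

[4] A. B. Lima and B. V. Costa, arXiv:1807.02712.

[5] S. E. Korshunov, Phys. Rev. Lett. **88**, 167007 (2002).

[6] P. Olsson, Phys. Rev. Lett. **75**, 2758 (1995).

[7] M. Hasenbusch, A. Pelissetto and E. Vicari, J. Stat. Mech. P12002 (2005).

[8] S. Okumura, H. Yoshino and H. Kawamura, arXiv:1008.0026.

[9] F.-F. Song and G.-M. Zhang, arXiv:2112.03550.

[10] B. Berge, H. T. Diep, A. Ghazali and P. Lallemand, Phys. Rev. B **34**, 3177 (1986).

[11] T. Spencer, Physica A **279**, 250 (2000); H. Pinson and T. Spencer, unpublished.

[12] A. Giuliani, R. L. Greenblatt and V. Mastropietro, J. Math. Phys. **53**, 095214 (2012).

[13] G. Antinucci, A. Giuliani and R. L. Greenblatt, arXiv:2006.04458 and arXiv:2104.09328.

[14] A. Giuliani and V. Mastropietro, arXiv:1211.3030.

[15] OpenAI, *Conformal universality of bulk Ising correlations under weak interactions*, preprint (2026), github.com/openai/math.

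[16] A. Giuliani, V. Mastropietro and S. Rychkov, arXiv:2008.04361.

[17] M. E. Fisher, in *Lectures in Theoretical Physics*, Vol. 7C (University of Colorado Press, 1965).

[18] A. E. Ferdinand and M. E. Fisher, Phys. Rev. **185**, 832 (1969).

[19] S. Samuel, J. Math. Phys. **21**, 2806 (1980).

[20] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).

[21] A. Lesniewski, Commun. Math. Phys. **108**, 437 (1987); A. Giuliani, V. Mastropietro and F. L. Toninelli, Ann. Inst. H. Poincaré Probab. Stat. **53**, 98 (2017).

[22] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970); A. Messager, S. Miracle-Solé and C.-E. Pfister, Commun. Math. Phys. **58**, 19 (1978).

[23] E. H. Lieb, Commun. Math. Phys. **77**, 127 (1980); V. Rivasseau, Commun. Math. Phys. **77**, 145 (1980).

[24] D. E. Amos, Math. Comp. **28**, 239 (1974).
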